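\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\mi}{\mu_{\mathrm{init}}}
\newcommand{\mf}{\mu_{\mathrm{fin}}}
\newcommand{\pf}{p_{\mathrm{fin}}}

\title{Kinetic Mean-Field Planning via a Change of Reference:\\
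Short Proofs of Existence, Consistency, and Score Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayraktar, Ding and Horikawa proved four theorems on mean-field planning for kinetic agents:
equilibria exist, penalized equilibria approximate them, the consistency error of the entropic
penalty is $O(n^{-1/2})$, and the score of the reference kernel grows at most linearly.
We give short proofs of all four at full strength. The first three follow from an elementary
comparison of relative entropies and need no estimate on the transition kernel. In particular,
the rate does not depend on the score bound, and it holds for Lipschitz drifts of linear growth.
The score bound is Jensen's inequality applied to a Gaussian bridge formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a large population of agents, each of which steers its velocity by a control $a$:
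\begin{equation}\label{eq:sde}
 dX_t=V_t\,dt,\qquad dV_t=\bigl[f(t,X_t,V_t,\mu_t)+a_t\bigr]dt+dW_t,\qquad (X_0,V_0)\sim\mi .
\end{equation}
The flow $\bmu=(\mu_t)$ describes the population, and $f$ is an interaction such as an alignment
force. In the planning problem the population must end in a given law $\mf$. Let $R^\bmu$ be the
path law of \eqref{eq:sde} with $a=0$. The energy of a control is a relative entropy, so the best
response $P^\bmu$ to the flow $\bmu$ solves the Schr\"odinger bridge problem
\begin{equation*}\tag*{$\mathrm{SB}(\bmu)$}
 \inf\bigl\{H(Q\,|\,R^\bmu):\ Q_0=\mi,\ Q_T=\mf\bigr\}.
\end{equation*}
A flow is a \emph{mean-field equilibrium} (MFE) if $\mu_t=P^\bmu_t$ for all $t$. If the terminal
constraint is relaxed to a penalty $G$, the best response $P^{\lambda,\bmu}$ solves
\begin{equation*}\tag*{$\lambda$-$\mathrm{SB}(\bmu)$}
 \inf\bigl\{H(Q\,|\,R^\bmu)+\lambda G(Q_T):\ Q_0=\mi\bigr\},
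\end{equation*}
and a flow with $\mu_t=P^{\lambda,\bmu}_t$ for all $t$ is a \emph{$\lambda$-MFE}.

The following four results, stated informally here, are Theorems 1--4 of Bayraktar, Ding and
Horikawa \cite{BDH}. Our contribution is their proofs.

\begin{thmintro}[Theorem~\ref{thm:exist}]
An MFE exists.
\end{thmintro}

\begin{thmintro}[Theorem~\ref{thm:soft}]
A $\lambda$-MFE exists for each $\lambda>0$, and any sequence of $n$-MFEs accumulates at an MFE.
\end{thmintro}

In \cite{BDH} these rest on the Gaussian kernel bounds of Delarue and Menozzi \cite{DM}, followed
by moment and equicontinuity estimates. We use instead that relative entropies with respect to
different reference laws are comparable (Lemma~\ref{lem:change}). All best responses then lie in
one compact sublevel set of the entropy, and one continuity statement gives both theorems.

\begin{thmintro}[Theorem~\ref{thm:rate} and Corollary~\ref{cor:rate}]
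For $G=H(\cdot\,|\,\mf)$, every $n$-MFE $\bmu^n$ satisfies
\[
 \sup_t\cW_1(\mu^n_t,P^{\bmu^n}_t)\le\cW_1(P^{n,\bmu^n},P^{\bmu^n})\le Cn^{-1/2}.
\]
\end{thmintro}

The proof in \cite{BDH} combines the score bound below with a stability theorem for entropic
transport \cite{EN}, Talagrand's inequality and identities for the Jensen--Shannon divergence.
We need none of these. Lemma~\ref{lem:change} gives an exponential moment of the terminal
Schr\"odinger potential, and the rate follows from it in a few lines. As a result, the drift no
longer has to be bounded or smooth.

\begin{thmintro}[Theorem~\ref{thm:score}]
If $f$ and its space derivatives are bounded, the transition density $p^\bmu_T$ of the reference
process is smooth, and $|\nabla_{z,w}\log p^\bmu_T(z,w)|\le C(1+|z|+|w|)$ uniformly in $\bmu$.
\end{thmintro}

In \cite{BDH} smoothness is obtained by Malliavin calculus, and the bound by adapting the control
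method of Sheu \cite{Sheu}, once for each endpoint. We obtain both, in the two variables at once,
by differentiating a single expectation.

\subsection{Related literature}

\paragraph{Mean-field planning problem.}
Penalizing the terminal constraint of a planning problem goes back to \cite{ACC,Por}. From
\cite{BDH} we keep the fixed-point strategy, the use of $\mi\otimes\mf$ as a competitor, the
comparison of the soft value with the hard one, and the Cauchy--Schwarz passage from a divergence
to $\cW_1$. The last of these is a weighted Pinsker inequality in the spirit of \cite{BV}.

\paragraph{Stability and relaxation of Schr\"odinger bridges.}
Soft constraints are studied in \cite{GZZ,MTX}. The second paper proves rates for non-degenerate
noise when the penalty dominates the pointwise error of the terminal density. The work closest to
our proof of Theorem~3 is that of Ghosal and Nutz \cite{GN}, to whom we owe the idea that
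exponential moments of the potentials give stability in relative entropy. They derive such moments
from pointwise properties of the cost. We derive them by duality from an entropy bound on path
space, so that the cost $-\log p^\bmu_T$ never appears.

\paragraph{Estimates on the kinetic score.}
Writing a transition density as a Gaussian kernel times the mean of a Girsanov weight along a
Gaussian bridge is a classical device. Goldys and Maslowski \cite{GM1,GM2} develop it for
Ornstein--Uhlenbeck bridges in Hilbert spaces, and use it for lower bounds and continuity of
densities. Our formula \eqref{eq:kernel} and the decomposition in Appendix~\ref{app} are kinetic
instances of their construction, which we prove directly. As noted in \cite{BDH}, Zhang
\cite{Zhang} represents the score in the initial variable as a bridge expectation. What we add is
the estimate \eqref{eq:jensen}.

\subsection{Organization of the paper}
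Section~\ref{sec:setting} contains the assumptions, the comparison lemma and the precise
statements. The arguments are outlined in Section~\ref{sec:overview} and carried out in
Section~\ref{sec:proofs}. Section~\ref{sec:future} records what remains open, and
Appendix~\ref{app} supplies a Gaussian computation used for the score bound only.

\section{Settings and main results}\label{sec:setting}

\subsection{Notation}

\paragraph{Path space.}
Fix $T>0$. Let $Z=(X,V)$ be the canonical process on $\Omega=C([0,T];\R^{2d})$, and let
$\|Z\|=\sup_t|Z_t|$. For $Q\in\cP(\Omega)$, we write $Q_t$ and $Q_{0,T}$ for the laws of $Z_t$ and
$(Z_0,Z_T)$. On $\R^{2d}$ and on $\Omega$, $\cW_1$ is the $1$-Wasserstein distance and $M_2^2$ is
the second moment. A \emph{flow} is an element of $C([0,T];\cP_1(\R^{2d}))$, a space that we
metrize by $D(\bmu,\bnu)=\sup_t\cW_1(\mu_t,\nu_t)$. Constants $C$ may vary between lines, and never
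depend on the flow or on $\lambda$.

\paragraph{Relative entropy.}
We use the following textbook facts \cite[Section~1.4]{DE}. For a probability measure $R$ on a
Polish space, $H(\cdot\,|\,R)$ has weakly compact sublevel sets and is strictly convex where it is
finite. Relative entropy does not increase under push-forward. Finally, if $g$ is nonnegative or
$Q$-integrable, then
\begin{equation}\label{eq:DV}
 \int g\,dQ\le H(Q\,|\,R)+\log\int e^g\,dR .
\end{equation}

\subsection{Hard constraint problem}

Assumptions~\ref{as:marg} and~\ref{as:drift} are in force throughout.

\begin{assump}\label{as:marg}
The laws $\mi,\mf$ have densities, and the density $\pf$ of $\mf$ satisfies
$\log\pf\in L^1(\mf)$. Moreover $M_2(\mf)<\infty$, and
$K_\theta:=\int e^{\theta|z|^2}d\mi<\infty$ for some $\theta>0$.
\end{assump}

\begin{assump}\label{as:drift}
The map $f:[0,T]\times\R^{2d}\times\cP_1(\R^{2d})\to\R^d$ is measurable, and
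\[
 |f(t,z,\mu)-f(t,z',\mu')|\le C_f\bigl(|z-z'|+\cW_1(\mu,\mu')\bigr),\qquad
 |f(t,z,\mu)|\le\kappa(1+|z|).
\]
\end{assump}

A \emph{reference drift} is either $b=0$ or $b(t,z)=f(t,z,\mu_t)$ for some flow $\bmu$. Its path
law $R^b$ is $R^0$ or $R^\bmu$, where $R^0$ is the law of \eqref{eq:sde} with $f=a=0$. By
Girsanov's theorem for drifts of linear growth \cite[Corollary~3.5.16]{KS}, all these laws are
equivalent.

We recall F\"ollmer's formula \cite{Fol}. If $H(Q\,|\,R^b)<\infty$ for one reference drift, then
under $Q$ we have $dX_t=V_t\,dt$ and $dV_t=u_t\,dt+dW_t$, with $u$ progressive and $W$ a Brownian
motion. Moreover, for every reference drift $b$,
\begin{equation}\label{eq:follmer}
 H(Q\,|\,R^b)=H(Q_0\,|\,\mi)+\frac12\,\E^Q\int_0^T|u_t-b(t,Z_t)|^2dt .
\end{equation}
This is the formula for Wiener measure \cite[Proposition~1 and Theorem~2]{Leh}, applied
conditionally on $Z_0$ to the process $V-V_0-\int_0^\cdot b(t,Z_t)\,dt$.

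\begin{lemma}[Change of reference]\label{lem:change}
There is $C=C(T,d,\kappa,\theta,K_\theta)$ such that, for all $Q\in\cP(\Omega)$ and all reference
drifts $b,b'$,
\[
 \E^Q\|Z\|^2+H(Q\,|\,R^{b'})\le C\bigl(1+H(Q\,|\,R^b)\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that the right side is finite. Gronwall's inequality gives
\[
 \|Z\|\le C\Bigl(1+|Z_0|+\|W\|+\int_0^T|u_t-b(t,Z_t)|\,dt\Bigr),
\]
and \eqref{eq:DV} gives $\theta\,\E^Q|Z_0|^2\le H(Q_0\,|\,\mi)+\log K_\theta$. Together with
\eqref{eq:follmer}, these bound $\E^Q\|Z\|^2$. For the entropy, insert
$|u-b'|^2\le2|u-b|^2+8\kappa^2(1+\|Z\|)^2$ in \eqref{eq:follmer}.
\end{proof}

The lemma lets us build competitors from the driftless process. Its transition density $q(z,w)$
over $[0,T]$ is a non-degenerate Gaussian kernel (see Section~\ref{sec:score}), so
\begin{equation}\label{eq:gauss}
 |\log q(z,w)|\le C(1+|z|^2+|w|^2),\qquad|\nabla_{z,w}\log q(z,w)|\le C(|z|+|w|).
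\end{equation}
Put $\rho=\mi\otimes\mf$ and $\ell(z,w)=\log\pf(w)-\log q(z,w)$, so that $d\rho/dR^0_{0,T}=e^\ell$.
For a probability measure $\gamma\ll\rho$, let $Q^\gamma$ have density
$(d\gamma/dR^0_{0,T})(Z_0,Z_T)$ with respect to $R^0$. Then $Q^\gamma_{0,T}=\gamma$. If
$\ell\in L^1(\gamma)$, Lemma~\ref{lem:change} gives, for every flow,
\begin{equation}\label{eq:test}
 H(Q^\gamma\,|\,R^\bmu)\le C\bigl(1+H(Q^\gamma\,|\,R^0)\bigr)
 =C\Bigl(1+H(\gamma\,|\,\rho)+\int\ell\,d\gamma\Bigr).
\end{equation}

\begin{proposition}\label{prop:hard}
The problem $\mathrm{SB}(\bmu)$ has a unique solution $P^\bmu$, and $H(P^\bmu\,|\,R^\bmu)\le M$ for
a constant $M$ independent of $\bmu$.
\end{proposition}

\begin{proof}
By Assumption~\ref{as:marg} and \eqref{eq:gauss}, $\ell\in L^1(\rho)$. So $Q^\rho$ is a competitor
with $H(Q^\rho\,|\,R^\bmu)\le M:=C(1+\int\ell\,d\rho)$. The constraints are convex and weakly
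closed. Hence compactness of sublevel sets gives a minimizer, and strict convexity makes it unique.
\end{proof}

\begin{theorem}\label{thm:exist}
There exists an MFE.
\end{theorem}

\subsection{Soft constraint problem}

\begin{assump}\label{as:G}
The penalty $G:\cP(\R^{2d})\to[0,\infty]$ is convex and weakly lower semicontinuous, and it
vanishes exactly at $\mf$.
\end{assump}

For $\lambda\in(0,\infty]$ set $F_{\lambda,\bmu}(Q)=H(Q\,|\,R^\bmu)+\lambda G(Q_T)$, with
$\infty\cdot0=0$. The hard problem is the case $\lambda=\infty$, whichever $G$ is chosen; one may
always take $H(\cdot\,|\,\mf)$. The functional $F_{\lambda,\bmu}$ has compact sublevel sets, is
strictly convex where finite, and is finite at $P^\bmu$. It therefore has a unique minimizer
$P^{\lambda,\bmu}$ on $\{Q_0=\mi\}$, with $P^{\infty,\bmu}=P^\bmu$ and
\begin{equation}\label{eq:softhard}
 H(P^{\lambda,\bmu}\,|\,R^\bmu)+\lambda G(P^{\lambda,\bmu}_T)\le H(P^\bmu\,|\,R^\bmu)\le M .
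\end{equation}
By Lemma~\ref{lem:change}, there is then $M'$, independent of $\lambda$ and $\bmu$, such that
\begin{equation}\label{eq:apriori}
 M_2^2(P^{\lambda,\bmu})+H(P^{\lambda,\bmu}\,|\,R^0)\le M'.
\end{equation}

\begin{theorem}\label{thm:soft}
Under Assumption~\ref{as:G}, a $\lambda$-MFE exists for every $\lambda>0$. If $\bmu^n$ is an
$n$-MFE for each $n\in\mathbb N$, then a subsequence of $(\bmu^n)$ converges in the metric $D$ to
an MFE.
\end{theorem}

\subsection{Quantifying the consistency error}

\begin{assump}\label{as:LSI}
The penalty is $G=H(\cdot\,|\,\mf)$. The function $\log\pf$ is $C^1$, with
$|\nabla\log\pf(w)|\le C_p(1+|w|)$. For some $\alpha>0$, every smooth probability density $g$ with
respect to $\mf$ satisfies $2\alpha\int g\log g\,d\mf\le\int_{\{g>0\}}|\nabla g|^2g^{-1}\,d\mf$.
\end{assump}

\begin{theorem}\label{thm:rate}
Under Assumption~\ref{as:LSI}, there are constants $C$ and $L$ such that, for every flow $\bmu$,
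\[
 \cW_1(P^{\lambda,\bmu},P^\bmu)\le C\lambda^{-1/2}\quad(\lambda>0),\qquad
 H(P^{\lambda,\bmu}\,|\,P^\bmu)\le 16L^2/\lambda\quad(\lambda\ge2L).
\]
They depend only on $T$, $d$, $\kappa$, $\theta$, $K_\theta$, $M_2(\mf)$, $\int\log\pf\,d\mf$,
$\alpha$ and $C_p$.
\end{theorem}

Since each map $Z\mapsto Z_t$ is $1$-Lipschitz, we deduce the bound on the consistency error.

\begin{corollary}\label{cor:rate}
Under Assumption~\ref{as:LSI}, every $n$-MFE $\bmu^n$ satisfies
$\sup_t\cW_1(\mu^n_t,P^{\bmu^n}_t)\le Cn^{-1/2}$.
\end{corollary}

In \cite{BDH} the rate is proved under the next assumption as well. In that case one can take
$\kappa=\Lambda_0$, so our constant depends on no more data than theirs. We need this assumption
only for the score.

\begin{assump}\label{as:smooth}
The drift $f$ is continuous in $t$ and smooth in $z$. For each $k\ge0$ there is $\Lambda_k$ such
that $|\nabla^k_zf(t,z,\mu_t)|\le\Lambda_k$ for all $t$, $z$ and all flows $\bmu$.
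\end{assump}

\begin{theorem}\label{thm:score}
Under Assumption~\ref{as:smooth}, the reference process has a positive transition density
$p^\bmu_T\in C^\infty(\R^{2d}\times\R^{2d})$, and
\[
 |\nabla_{z,w}\log p^\bmu_T(z,w)|\le C(1+|z|+|w|),\qquad C=C(T,d,\Lambda_0,\Lambda_1).
\]
\end{theorem}

\section{Overview of the proofs}\label{sec:overview}

\subsection{Theorems~\ref{thm:exist} and~\ref{thm:soft}}
By \eqref{eq:apriori}, all best responses lie in one sublevel set of $H(\cdot\,|\,R^0)$. By
\eqref{eq:follmer}, $H(Q\,|\,R^\bmu)$ is a squared $L^2$ distance between drifts, so on this set it
is Lipschitz in $\bmu$, uniformly in $Q$. The minimizer is therefore continuous in $\bmu$, and
also as $\lambda\uparrow\infty$.

\subsection{Theorem~\ref{thm:rate}}
Write $dP^\bmu/dR^\bmu=e^{\varphi(Z_0)+\psi(Z_T)}$ with $\int\psi\,d\mf=0$. Optimality and
\eqref{eq:DV} give
\[
 H(P^{\lambda,\bmu}\,|\,P^\bmu)\le\lambda\log\int e^{-\psi/\lambda}\,d\mf .
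\]
The right side is $O(1/\lambda)$ as soon as $|\psi|$ has an exponential moment. The upper tails of
$\varphi$ and $\psi$ are controlled by the dual form of \eqref{eq:test}. The lower tail of $\psi$
is controlled by the upper tail of $\varphi$, because $dR^\bmu/dP^\bmu$ has mean one under
$P^\bmu$.

\subsection{Theorem~\ref{thm:score}}
A driftless bridge from $z$ to $w$ is a fixed process plus a linear function of $\zeta=(z,w)$.
Hence $p^\bmu_T=q\,\E e^{Y(\zeta)}$, where the Girsanov exponent $Y$ is smooth in $\zeta$. Both $Y$
and its gradient have exponential moments of size $e^{C(1+|\zeta|)}$, and Jensen's inequality
turns this into the score bound.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:exist} and~\ref{thm:soft}}

\subsubsection*{Step 1: A compact set.}
Let $\cK=\{Q:\ Q_0=\mi,\ H(Q\,|\,R^0)\le M'\}$. This set is convex and weakly compact, and by
\eqref{eq:apriori} it contains every $P^{\lambda,\bmu}$. By Lemma~\ref{lem:change}, second moments
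are bounded on $\cK$, so weak convergence in $\cK$ is convergence in $\cW_1$. For $Q\in\cK$, the
family $[Q]:=(Q_t)_t$ is a flow by dominated convergence, and $D([Q],[Q'])\le\cW_1(Q,Q')$.

For $Q\in\cK$, formula \eqref{eq:follmer} and the triangle inequality in $L^2(Q\otimes dt)$ give
\[
 \bigl|H(Q\,|\,R^\bmu)^{1/2}-H(Q\,|\,R^\bnu)^{1/2}\bigr|\le C_f\sqrt{T/2}\;D(\bmu,\bnu).
\]
Both entropies are uniformly bounded by Lemma~\ref{lem:change}. Hence
\begin{equation}\label{eq:lip}
 |H(Q\,|\,R^\bmu)-H(Q\,|\,R^\bnu)|\le C\,D(\bmu,\bnu),\qquad Q\in\cK .
\end{equation}

\subsubsection*{Step 2: Continuity of the best response.}

\begin{proposition}\label{prop:cont}
If $\bmu^k\to\bmu$ and $\lambda_k\to\lambda\in(0,\infty]$ with $\lambda_k\le\lambda$, then
$P^{\lambda_k,\bmu^k}\to P^{\lambda,\bmu}$.
\end{proposition}

\begin{proof}
Write $P^k=P^{\lambda_k,\bmu^k}$, $P=P^{\lambda,\bmu}$ and $\varepsilon_k=C\,D(\bmu^k,\bmu)$. By
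compactness it suffices to show that any limit point $P^*\in\cK$ of $(P^k)$ equals $P$. Fix
$0<\lambda'<\lambda$. For large $k$, \eqref{eq:lip} and the optimality of $P^k$ give
\[
 F_{\lambda',\bmu}(P^k)\le F_{\lambda_k,\bmu^k}(P^k)+\varepsilon_k
 \le F_{\lambda_k,\bmu^k}(P)+\varepsilon_k\le F_{\lambda,\bmu}(P)+2\varepsilon_k .
\]
By lower semicontinuity, $F_{\lambda',\bmu}(P^*)\le F_{\lambda,\bmu}(P)$. Letting
$\lambda'\uparrow\lambda$ shows that $P^*$ minimizes $F_{\lambda,\bmu}$, so $P^*=P$.
\end{proof}

\subsubsection*{Step 3: Fixed points and their limits.}
Fix $\lambda\in(0,\infty]$. The map $Q\mapsto P^{\lambda,[Q]}$ sends $\cK$ continuously into
itself. By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex
subset of a Hausdorff locally convex space has a fixed point. We apply it in the space of finite
signed measures on $\Omega$ with the weak topology. For the fixed point $Q$, the flow $[Q]$ is a
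$\lambda$-MFE, and it is an MFE when $\lambda=\infty$.

Now let $\bmu^n$ be $n$-MFEs. Along a subsequence, $P^{n,\bmu^n}$ converges to some $P^*\in\cK$,
and then $\bmu^n=[P^{n,\bmu^n}]\to[P^*]$. Proposition~\ref{prop:cont} gives
$P^*=P^{\infty,[P^*]}$, so $[P^*]$ is an MFE. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

Fix $\bmu$ and write $R=R^\bmu$ and $P=P^\bmu$.

\subsubsection*{Step 1: The cost of the competitors.}
The logarithmic Sobolev inequality implies $\mf(|w|\ge M_2(\mf)+r)\le e^{-\alpha r^2/2}$ for
$r\ge0$ (Herbst's argument \cite[Proposition~5.4.1]{BGL}). The gradient bound gives
$|\log\pf(w)-\log\pf(w')|\le C_p(1+|w|+|w'|)^2$. Integrating this in $w'$ against $\mf$ and using
\eqref{eq:gauss}, we get $|\ell(z,w)|\le C(1+|z|^2+|w|^2)$. Both $\mi$ and $\mf$ have Gaussian
tails, so for some $\eta>0$,
\begin{equation}\label{eq:expell}
 \int e^{\eta|\ell|}\,d\rho\le C .
\end{equation}
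By \eqref{eq:DV}, $\int|\ell|\,d\gamma\le C(1+H(\gamma\,|\,\rho))$. Thus \eqref{eq:test} yields a
constant $L\ge1$ such that
\begin{equation}\label{eq:L}
 H(Q^\gamma\,|\,R)\le L\bigl(1+H(\gamma\,|\,\rho)\bigr)\qquad\text{whenever }H(\gamma\,|\,\rho)<\infty .
\end{equation}

\subsubsection*{Step 2: An exponential moment of the terminal potential.}
We use the classical existence theorem for Schr\"odinger potentials (\cite{Csi,RT}; see
\cite[Theorem~2.1]{Nutz}). It says the following. Let $m$ be a probability measure equivalent to
$\rho$, with $H(\rho\,|\,m)<\infty$. Then the minimizer $\pi$ of $H(\cdot\,|\,m)$ among the
couplings of $\mi$ and $\mf$ satisfies $d\pi/dm=e^\Phi$, where $\Phi(z,w)=\varphi(z)+\psi(w)$ for
some measurable real-valued functions $\varphi,\psi$.

The theorem applies to $m=R_{0,T}$, because $R\sim R^0$, $\pf>0$ and
$H(\rho\,|\,R_{0,T})\le H(Q^\rho\,|\,R)<\infty$. The law $e^{\Phi(Z_0,Z_T)}R$ has entropy
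$H(\pi\,|\,R_{0,T})$ relative to $R$. No competitor in $\mathrm{SB}(\bmu)$ does better, since
entropy does not increase under push-forward. Therefore
\[
 \frac{dP}{dR}=e^{\Phi(Z_0,Z_T)}.
\]

\begin{lemma}\label{lem:pot}
The potentials are integrable. If they are normalized by $\int\psi\,d\mf=0$, then
\[
 \int e^{|\psi|/(2L)}\,d\mf\le4 .
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb N$ put $\Phi_k=\min(\Phi,k)$, $N_k=\int e^{\Phi_k/L}d\rho$ and
$\gamma=N_k^{-1}e^{\Phi_k/L}\rho$. Then $\Phi_k\in L^1(\gamma)$ and
$H(\gamma\,|\,\rho)=L^{-1}\int\Phi_k\,d\gamma-\log N_k$. Since $\E^Re^{\Phi_k(Z_0,Z_T)}\le1$,
inequalities \eqref{eq:DV} and \eqref{eq:L} give
\[
 \int\Phi_k\,d\gamma\le H(Q^\gamma\,|\,R)\le L+\int\Phi_k\,d\gamma-L\log N_k .
\]
Hence $N_k\le e$. As $\rho$ is a product measure, letting $k\to\infty$ yields
\begin{equation}\label{eq:prod}
 \int e^{\varphi/L}\,d\mi\cdot\int e^{\psi/L}\,d\mf\le e .
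\end{equation}
In particular, the positive parts of $\varphi$ and $\psi$ are integrable. So are the negative
parts, because $\int\varphi\,d\mi+\int\psi\,d\mf=H(P\,|\,R)\ge0$. After the normalization, both
$\int\varphi\,d\mi$ and $\int\psi\,d\mf$ are nonnegative. By Jensen's inequality each factor in
\eqref{eq:prod} is then at least $1$, and hence at most $e$. This gives
$\int e^{\psi/(2L)}d\mf\le\sqrt e$.

For the lower tail, note that $\int e^{-\Phi}d\pi=1$, so $\int e^{-\Phi/L}d\pi\le1$ by Jensen's
inequality. By the Cauchy--Schwarz inequality,
\[
 \int e^{-\psi/(2L)}\,d\mf=\int e^{-\Phi(z,w)/(2L)}\,e^{\varphi(z)/(2L)}\,d\pi
 \le\Bigl(\int e^{\varphi/L}\,d\mi\Bigr)^{1/2}\le\sqrt e .
\]
Adding the two bounds gives $2\sqrt e\le4$.
\end{proof}

\subsubsection*{Step 3: Comparing the two minimizers.}
Let $\lambda\ge2L$, $Q=P^{\lambda,\bmu}$ and $\nu=Q_T$. By \eqref{eq:softhard},
$H(\nu\,|\,\mf)<\infty$, so $\psi\in L^1(\nu)$ by \eqref{eq:DV} and Lemma~\ref{lem:pot}. Since
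$Q_0=\mi$ and $\int\varphi\,d\mi=H(P\,|\,R)$,
\[
 H(Q\,|\,R)=H(Q\,|\,P)+H(P\,|\,R)+\int\psi\,d\nu .
\]
Substitute this in \eqref{eq:softhard} and apply \eqref{eq:DV} to $-\psi/\lambda$:
\begin{equation}\label{eq:key}
 H(Q\,|\,P)\le-\int\psi\,d\nu-\lambda H(\nu\,|\,\mf)\le\lambda\log\int e^{-\psi/\lambda}\,d\mf .
\end{equation}
The power series of the exponential gives $e^{sy}\le1+sy+s^2e^{|y|}$ for $0\le s\le1$. Take
$s=2L/\lambda$ and $y=-\psi/(2L)$. By Lemma~\ref{lem:pot}, the last integral in \eqref{eq:key} is at
most $1+4s^2$. Hence $H(Q\,|\,P)\le4\lambda s^2=16L^2/\lambda$.

\subsubsection*{Step 4: From entropy to $\cW_1$.}
Let $r=dQ/dP$. Kantorovich duality, the Cauchy--Schwarz inequality and the elementary bound
$(\sqrt r-1)^2\le r\log r-r+1$ give
\[
 \cW_1(Q,P)^2\le\bigl(\E^P[\|Z\|\,|r-1|]\bigr)^2
 \le\E^P\bigl[\|Z\|^2(\sqrt r+1)^2\bigr]\,\E^P(\sqrt r-1)^2\le4M'\,H(Q\,|\,P),
\]
where we used \eqref{eq:apriori}. This proves the theorem for $\lambda\ge2L$. For $\lambda<2L$,
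\eqref{eq:apriori} alone gives $\cW_1(P^{\lambda,\bmu},P)\le2\sqrt{M'}\le C\lambda^{-1/2}$. \qed

\begin{remark}
The regularity conditions on $\mf$ in Assumption~\ref{as:LSI} were used only to obtain $\pf>0$ and
\eqref{eq:expell}. These two properties can therefore replace them.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:score}}\label{sec:score}

Fix $\bmu$ and let $b(t,z)=f(t,z,\mu_t)$, which is jointly continuous. Constants here depend only
on $T,d,\Lambda_0,\Lambda_1$ unless stated otherwise.

\subsubsection*{Step 1: The driftless bridge.}
Let $W$ be a Brownian motion, and set $\Theta_t(x,v)=(x+tv,v)$ and
\[
 \sigma_s=\begin{pmatrix}sI_d\\ I_d\end{pmatrix},\qquad
 \Sigma_s=\int_0^s\sigma_r\sigma_r^*\,dr=\begin{pmatrix}s^3/3&s^2/2\\ s^2/2&s\end{pmatrix}\otimes I_d,
 \qquad \xi_t=\int_t^T\sigma_{T-r}\,dW_r .
\]
The driftless process started at $z$ is $Z^z_t=\Theta_tz+\int_0^t\sigma_{t-r}\,dW_r$. In particular
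$Z^z_T=\Theta_Tz+\xi_0$, and $q(z,\cdot)$ is the density of $\mathcal N(\Theta_Tz,\Sigma_T)$.
Gaussian regression gives $\E[Z^0_t\,|\,\xi_0]=\Gamma_t\xi_0$, where
$\Gamma_t=\int_0^t\sigma_{t-r}\sigma_{T-r}^*\,dr\;\Sigma_T^{-1}$. The process
$B_t=Z^0_t-\Gamma_t\xi_0$ is independent of $\xi_0$, and
\begin{equation}\label{eq:decomp}
 Z^z_t=B_t+A_t(z,Z^z_T),\qquad A_t(z,w):=\Theta_tz+\Gamma_t(w-\Theta_Tz).
\end{equation}
The map $A_t$ is linear, with coefficients that are polynomials in $t$. A superscript $v$ denotes
the velocity component. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:bridge}
There is a filtration in which $B$ is adapted and $B^v$ is a continuous semimartingale, such that
$I(h):=\int_0^Th_t\cdot dB^v_t$ satisfies $\E e^{I(h)}\le C(T,d,K)$ for every predictable $h$ with
$|h|\le K$.
\end{lemma}

Applying the lemma to $\pm h$ shows that $I$ is a bounded linear map from the bounded predictable
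processes, with the supremum norm, into $L^m$ for every $m<\infty$.

\subsubsection*{Step 2: Representation of the kernel.}
For $\zeta=(z,w)$ put $b^\zeta_t=b(t,B_t+A_t\zeta)$ and
\begin{equation}\label{eq:Y}
 Y(\zeta)=I(b^\zeta)+\int_0^T\Bigl(b^\zeta_t\cdot\dot A^v_t\zeta-\tfrac12|b^\zeta_t|^2\Bigr)dt .
\end{equation}
We claim that a transition density of the reference process is
\begin{equation}\label{eq:kernel}
 p^\bmu_T(\zeta)=q(\zeta)\,\E e^{Y(\zeta)} .
\end{equation}
By Girsanov's theorem, the reference process started at $z$ has the law of $Z^z$ weighted by $e^S$,
where $S=\int_0^Tb(t,Z^z_t)\cdot dW_t-\frac12\int_0^T|b(t,Z^z_t)|^2dt$. For a continuous path
$\omega$ and $t_i=iT/k$, let
\[
 S_k(\omega)=\sum_{i<k}b(t_i,\omega_{t_i})\cdot(\omega^v_{t_{i+1}}-\omega^v_{t_i})
 -\frac12\int_0^T|b(t,\omega_t)|^2dt .
\]
Riemann sums of continuous adapted integrands converge in probability. So $S_k(Z^z)\to S$, and
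$S_k(B+A\zeta)\to Y(\zeta)$ for each $\zeta$. For bounded continuous $F$, \eqref{eq:decomp} and
independence give
\[
 \E F\bigl(S_k(Z^z),Z^z_T\bigr)=\int\E F\bigl(S_k(B+A(z,w)),w\bigr)\,q(z,w)\,dw .
\]
Letting $k\to\infty$ gives $\E F(S,Z^z_T)=\int\E F(Y(z,w),w)\,q(z,w)\,dw$. Take
$F(y,w)=\min(e^y,N)g(w)$, with $g\ge0$ bounded and continuous, and let $N\to\infty$. This proves
\eqref{eq:kernel}.

\subsubsection*{Step 3: Smoothness.}
All space derivatives of $b$ are bounded. By Taylor's formula, $\zeta\mapsto b^\zeta$ is therefore
$C^\infty$ with values in the bounded predictable processes. Hence $Y$ is $C^\infty$ with values in
every $L^m$. Its derivative along a unit vector $\mathsf e\in\R^{4d}$ is
\begin{equation}\label{eq:dY}
 \partial Y=I(\partial b^\zeta)+\int_0^T\Bigl(\partial b^\zeta_t\cdot(\dot A^v_t\zeta-b^\zeta_t)
 +b^\zeta_t\cdot\dot A^v_t\mathsf e\Bigr)dt,\qquad
 \partial b^\zeta_t=\nabla b(t,B_t+A_t\zeta)A_t\mathsf e .
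\end{equation}
By Lemma~\ref{lem:bridge}, $e^Y$ is bounded in every $L^m$, locally uniformly in $\zeta$. The bound
$|e^y-e^x-e^x(y-x)|\le(e^x+e^y)(y-x)^2$ and H\"older's inequality show that $e^Y$ is differentiable
in every $L^m$, with $\partial e^Y=e^Y\partial Y$. By the product rule and induction, $e^Y$ is
$C^\infty$ in every $L^m$. Thus \eqref{eq:kernel} is smooth and positive.

\subsubsection*{Step 4: The score.}
By \eqref{eq:Y} and \eqref{eq:dY}, each of $-Y$ and $Y+\partial Y$ is the sum of an integral $I(h)$
with $|h|\le C$ and a term bounded by $C(1+|\zeta|)$. Apply Jensen's inequality under the
probability measure with density $e^Y/\E e^Y$, then the inequality $\E e^Y\,\E e^{-Y}\ge1$, and
finally Lemma~\ref{lem:bridge}:
\begin{equation}\label{eq:jensen}
 \partial\log\E e^Y=\frac{\E[e^Y\partial Y]}{\E e^Y}\le\log\frac{\E e^{Y+\partial Y}}{\E e^Y}
 \le\log\E e^{Y+\partial Y}+\log\E e^{-Y}\le C(1+|\zeta|).
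\end{equation}
The direction $\mathsf e$ is arbitrary, so $|\nabla\log(p^\bmu_T/q)|\le C(1+|\zeta|)$. Together
with \eqref{eq:gauss}, this proves the theorem. \qed

\section{Future direction}\label{sec:future}

\paragraph{Optimality of the rate.}
A Gaussian example in \cite{BDH} shows that the consistency error can be as large as $c/n$. We have
not closed the gap between this and $n^{-1/2}$. The second inequality in \eqref{eq:key} discards the
term $\lambda H(\nu\,|\,\mu_\lambda)$, where $\mu_\lambda\propto e^{-\psi/\lambda}\mf$. An
improvement along our lines would have to use that term.

\appendix
\section{Deferred proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:bridge}}

Let $(\cG_t)$ be the filtration generated by $W$ and $\xi_0$, with the usual augmentation. The
process $B$ is adapted to it. For $t<T$ put $\beta_t=\sigma_{T-t}^*\Sigma_{T-t}^{-1}\xi_t$. This is
a $\cG_t$-measurable centered Gaussian vector. Since
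$\sigma_s^*\Sigma_s^{-1}=(6s^{-2}I_d,\,-2s^{-1}I_d)$, its covariance is $4(T-t)^{-1}I_d$. In
particular $\E\int_0^T|\beta_t|\,dt<\infty$.

For a function of the increments of $W$ after time $t$, conditioning on $\cG_t$ is the same as
conditioning on $\xi_t$. So for $t\le r<T$, Gaussian regression gives
$\E[\xi_r\,|\,\cG_t]=\Sigma_{T-r}\Sigma_{T-t}^{-1}\xi_t$, and for $t\le s<T$,
\[
 \E[W_s-W_t\,|\,\cG_t]=\int_t^s\sigma_{T-r}^*\Sigma_{T-t}^{-1}\xi_t\,dr
 =\int_t^s\E[\beta_r\,|\,\cG_t]\,dr .
\]
Thus $\widetilde W=W-\int_0^\cdot\beta_r\,dr$ is a continuous $(\cG_t)$-martingale, and it is a
Brownian motion by L\'evy's theorem. Also
$\Gamma^v_t\xi_0=\int_0^t\sigma_{T-r}^*\Sigma_T^{-1}\xi_0\,dr=\int_0^t\E[\beta_r\,|\,\xi_0]\,dr$.
Therefore
\[
 B^v_t=\widetilde W_t+\int_0^t\frac{U_r}{\sqrt{T-r}}\,dr,\qquad
 U_r:=\sqrt{T-r}\,\bigl(\beta_r-\E[\beta_r\,|\,\xi_0]\bigr),
\]
where each $U_r$ is a centered Gaussian vector with covariance at most $4I_d$.

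Let $|h|\le K$. Then $\E\exp(2\int_0^Th\cdot d\widetilde W)\le e^{2K^2T}$. Jensen's inequality for
the probability measure $dr/(2\sqrt{T(T-r)})$ on $[0,T]$ gives
\[
 \E\exp\Bigl(2K\int_0^T\frac{|U_r|}{\sqrt{T-r}}\,dr\Bigr)\le\sup_{r<T}\E e^{4K\sqrt T\,|U_r|}
 \le C(T,d,K).
\]
The Cauchy--Schwarz inequality combines these two bounds into the claim. \qed

\end{document}
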